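# Optimal welfare for truthful mechanisms when agents value privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chong, Kash, Moran and Vadhan gave a truthful, $\varepsilon$-differentially private mechanism for privacy-aware agents with valuations in $\{0,\dots,M\}$ over $m$ outcomes. It tolerates privacy costs of order $1/(mM)$. We raise this tolerance to $1/4-\varepsilon/12$ and show that $1/4$ is the exact threshold. For logarithmic privacy costs with coefficient $\nu\ge1$, we reduce the welfare loss from $O(\nu M^2m^2\log m)$ to $(8\nu+4)M\ln m$. This is optimal up to a constant factor among all truthful mechanisms. We also show that two restrictions of the original theorem, discrete valuations and truthfulness only in expectation, cannot be removed.

## 1. Model and previous results

We use the model of [1, Sections 3 and 7]. There are $n$ players and a set $O$ of $m\ge2$ outcomes. A type is a valuation in $\Theta=\{0,\dots,M\}^O$, where $M\ge1$.

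Given reports $\theta\in\Theta^n$ and coins $r$, a mechanism publishes an *output* $y=(o,\pi)$ from a countable set. Here $o$ is the outcome and $\pi$ is payment information. Player $i$ pays $P_i(\theta_i,y)$, a function of her report and the public output. Write $q_\theta$ for the law of $y$ and $p_\theta$ for the law of $o$.

For fixed $i$ and $\theta_{-i}$, put
$$\rho(y)=\sup_{a,b\in\Theta}\frac{q_{a,\theta_{-i}}(y)}{q_{b,\theta_{-i}}(y)},\qquad\text{with }0/0=1.$$
The mechanism is *$\varepsilon$-differentially private* ($\varepsilon$-DP) if always $\rho\le e^\varepsilon$. This covers the payment information as well as the outcome.

A player's utility is her value for $o$, minus her payment, plus a privacy utility $u(y)$. The function $u$ may depend on her true type, the mechanism and $\theta_{-i}$, but not on her report. It is *admissible* if
$$|u(y)|\le F(\rho(y)).$$
Here $F:[1,\infty]\to[0,\infty]$ is nondecreasing and $F(x)\to0$ as $x\to1$. Monotonicity is implicit in [1, Proposition 3.3].

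- A mechanism is *$F$-truthful* if honest reporting maximizes expected utility for every $\theta_{-i}$ and every admissible $u$. Expectations are assumed to exist.
- It is *universally $F$-truthful* if the same holds for every fixed $r$.
- As in [1], non-participation is the zero report. An $F$-truthful mechanism that charges nothing for this report is therefore *individually rational*.

Let $V_\theta=\sum_i\theta_i$. The *loss* of a mechanism is
$$\max_\theta\Big(\max_oV_\theta(o)-\mathbb E_{p_\theta}V_\theta\Big).$$

**Previous results.** The general theorem of Chen et al. [1, Theorem 7.5 and Proposition 7.6] gives an $\varepsilon$-DP mechanism that is $F$-truthful and individually rational provided
$$2F(e^\varepsilon)\,m\,(1+2Me^{\varepsilon/m})\le1. \tag{1}$$
Its stated loss is $O(Mm^2/\varepsilon)$. Integrating their tail bound gives $O(Mm\log m/\varepsilon)$.

An important case is $F(x)=\nu\ln x$, which covers Xiao's mutual-information cost [1, Appendix A]. For $\nu\ge1$, their guarantee then becomes $O(\nu M^2m^2\log m)$. To my knowledge, these are the best previous bounds in this model.

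Huang and Kannan [2] made the exponential mechanism of McSherry and Talwar [3] truthful, with loss $O(M\log m/\varepsilon)$. Their players have no privacy utility. Nissim, Orlandi and Smorodinsky [4] treat privacy-aware players in a different model, in which the mechanism can restrict their reactions to the outcome. See [5] for a survey.

## 2. New results

**Theorem 1.** Let $0<\varepsilon\le1$ and suppose
$$F(e^\varepsilon)\le\frac14-\frac{\varepsilon}{12}. \tag{2}$$
Let $K_0$ be the least integer $k\ge3$ with $(2k/\varepsilon)^{k-2}\ge36M$, and let $K=\min\{m,K_0\}$. Each of the following is achieved by an $\varepsilon$-DP, $F$-truthful, individually rational mechanism.

- **(a)** Loss at most $2KM\ln m/\varepsilon$, with $0\le P_i\le\theta_i(o)$ always.
- **(b)** For any given $\gamma\in(0,1]$, loss at most $2(1+\gamma)M\ln m/\varepsilon$, with $|P_i|\le4nM/(\gamma\varepsilon)$.

Condition (2) involves neither $m$ nor $M$, and it holds whenever $F(e^\varepsilon)\le1/6$. We have $K\le4$ if $\varepsilon\le M^{-1/2}$, and $K=O(\log M/\log\log M)$ for large $M$ in all cases.

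**Theorem 2.** Let $F(x)=\nu\ln x$ with $\nu>0$.

- **(a)** Some $F$-truthful, individually rational mechanism with $0\le P_i\le\theta_i(o)$ has loss at most $(8\nu+4)M\ln m$.
- **(b)** If $\nu\ge1$, every $F$-truthful mechanism has loss at least $\frac M4\min\{n,\lfloor\nu\rfloor\lfloor\log_2m\rfloor\}$. If also $n\ge2\nu m\ln m$, its loss is at least $(4-o(1))\nu M\ln m$ as $m\to\infty$.

The loss never exceeds $Mn$. So for all $n,m,M$ and $\nu\ge1$, the optimal loss is
$$\Theta\big(M\min\{n,\nu\log m\}\big).$$
The lower bounds assume neither differential privacy nor bounded payments. The mechanism in (a) is not purely differentially private: its privacy loss has a geometric tail, which the incentive analysis accounts for.

**Theorem 3.**

- **(a)** Suppose $F(e^\varepsilon)\ge c>1/4$, and put $\alpha=1-1/(4c)$. Every $F$-truthful mechanism has loss at least $\frac M4\min\{n,\lfloor\alpha/\varepsilon\rfloor\lfloor\log_2m\rfloor\}$.
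- **(b)** Suppose the type space is $[0,M]^O$ and $F(x)>0$ for all $x>1$. Every $F$-truthful mechanism has loss at least $Mn/2$.

Part (a) shows that $1/4$ in (2) is sharp. For any $c>1/4$, the function $F(x)=\min\{c,\nu\ln x\}$ is bounded by $c$, yet it forces loss $Mn/4$ once $\nu$ is large. The constant $2$ in Theorem 1(b) is also sharp, by a standard packing argument (Lemma 8).

**Theorem 4.** For every $C>0$ there are $c_0>0$ and $n_0$ with the following property. Let $M\ge2$, $n\ge n_0$, and $F(x)>0$ for all $x>1$. Then every universally $F$-truthful mechanism with $|P_i|\le CM$ has loss at least $c_0M\sqrt n$.

The election and facility-location mechanisms of [1] are universally truthful, but their general mechanism is only truthful in expectation. Theorem 4 shows that this is unavoidable if payments are $O(M)$ and the loss is independent of $n$.

**Methods and credit.** We use the allocation rule of [3] and the expected payments of [2]. From [1] we take three ideas: comparing privacy gains with total variation distance, publishing near-winners, and collecting large payments rarely. Lemma 6 is motivated by the Gumbel-max trick; see [6, 7] for private release of top scorers and their gaps. Computing unbiased payments from samples appears in [8].

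The main new step in the upper bounds is Lemma 5. It shows that for integer valuations the cost of lying is linear, rather than quadratic, in the total variation distance.

## 3. The cost of lying

Fix $s>0$ and put $\eta=s/M$. All our mechanisms use the outcome law
$$p_\theta(o)=e^{\eta V_\theta(o)}/Z_\theta,\qquad Z_\theta=\sum_oe^{\eta V_\theta(o)}.$$
Changing one report changes the numerator and the denominator by factors of at most $e^s$ each. It therefore changes $p_\theta(o)$ by a factor of at most $e^{2s}$.

The entropy of $p_\theta$ is $\ln Z_\theta-\eta\,\mathbb E V_\theta$ and is at most $\ln m$. Since $\ln Z_\theta\ge\eta\max V_\theta$,
$$\text{loss}\le M\ln m/s. \tag{3}$$

The target expected payment is
$$\bar P_i(\theta)=\mathbb E_{p_\theta}\theta_i+\frac1\eta\ln\mathbb E_{p_\theta}e^{-\eta\theta_i}.$$

Throughout Sections 3–5, fix $i$ and $\theta_{-i}$, a true type $a$ and a misreport $b$. Let $p,q,Z$ correspond to report $a$, and $p',q',Z'$ to report $b$. Put
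$$D=\mathrm{TV}(p,p')=\tfrac12\|p-p'\|_1,\qquad \ell=\ln(p'/p)=\eta(b-a)-\ln(Z'/Z).$$

Let $Z_0$ correspond to the zero report. Ignoring privacy, and with expected payments $\bar P_i$, honesty earns $\eta^{-1}\ln(Z/Z_0)$. Lying earns $\mathbb E_{p'}(a-b)+\eta^{-1}\ln(Z'/Z_0)$. So, as in [2], the cost of lying is
$$\eta^{-1}\mathbb E_{p'}\ell=\eta^{-1}\mathrm{KL}(p'\|p). \tag{4}$$

**Lemma 5.** We have $\eta^{-1}\mathrm{KL}(p'\|p)\ge\kappa(\eta)D$, where
$$\kappa(\eta)=\frac1\eta-\frac1{e^\eta-1}\ge\frac12-\frac\eta{12}.$$

*Proof.* Define
$$\psi(x)=\frac{x}{1-e^{-x}}=\frac x2+\frac x2\coth\frac x2,\qquad\psi(0)=1.$$
This function is increasing, because $1/\psi(x)=\int_0^1e^{-xz}\,dz$. It is convex, because $(z\coth z)''=2(z\coth z-1)/\sinh^2z\ge0$. Also
$$\mathrm{KL}(p'\|p)=\sum_o\big(p'(o)-p(o)\big)\,\psi(\ell(o)).$$

Since $b-a$ is integer-valued, $\ell$ takes values in $t+\eta\mathbb Z$ for some $t\in(-\eta,0]$. Thus $\ell\ge t+\eta$ wherever $p'>p$, and $\ell\le t$ wherever $p'<p$. The positive and negative parts of $p'-p$ each have mass $D$. Monotonicity and then convexity give
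$$\mathrm{KL}(p'\|p)\ge D\big(\psi(t+\eta)-\psi(t)\big)\ge D\big(\psi(0)-\psi(-\eta)\big)=\eta\kappa(\eta)D.$$
The lower bound on $\kappa$ follows from $z\coth z\le1+z^2/3$. ∎

The expected gain in privacy utility from lying is at most
$$\Gamma=\sum_yF(\rho(y))\,|q'(y)-q(y)|.$$
Hence a mechanism with outcome law $p_\theta$ and expected payments $\bar P_i$ is $F$-truthful if, for every deviation,
$$\Gamma\le\kappa(\eta)D. \tag{5}$$
For an $\varepsilon$-DP mechanism, $\Gamma\le2F(e^\varepsilon)\,\mathrm{TV}(q,q')$. We therefore need payment information with $\mathrm{TV}(q,q')$ close to $D$, even when $D$ is exponentially small.

## 4. Payments from a few public samples

Let $N$ be geometric, with
$$w_k=\Pr[N=k]=e^{-s}(1-e^{-s})^{k-1},\qquad k\ge1.$$
Then, for $x\in[0,1]$,
$$\mathbb EN=e^s,\qquad \mathbb EN^2=2e^{2s}-e^s\le e^{3s},\qquad \mathbb E(1-x)^{N-1}=\frac1{1+(e^s-1)x}. \tag{6}$$

Put $g_1=0$. Let $g_2,g_3,\dots$ take values in $[0,M]$, be independent of each other and of everything else, and satisfy
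$$\Pr[g_j\le t]=\frac{e^{\eta t}-1}{e^s-1}.$$
For a valuation $a$ and a list of outcomes, define
$$P(a;o_1,\dots,o_k)=\mathbb E_g\max_{j\le k}\big(a(o_1)-a(o_j)-g_j\big).$$
This lies in $[0,a(o_1)]$, and it is zero when $k=1$.

**Lemma 6.** Let $o_1,o_2,\dots$ be independent samples from any law $p$, independent of $N$. Then
$$\mathbb E\,P(a;o_1,\dots,o_N)=\mathbb E_pa+\frac1\eta\ln\mathbb E_pe^{-\eta a}.$$

*Proof.* Let $W=\min_{j\le N}(a(o_j)+g_j)$, so $0\le W\le M$. The left side equals $\mathbb E_pa-\mathbb EW$.

Put $H(t)=\mathbb E_pe^{-\eta\min(a,t)}$. For $j\ge2$ and $t\in[0,M]$,
$$\Pr[a(o_j)+g_j\le t]=\frac{\mathbb E_pe^{\eta(t-a)_+}-1}{e^s-1}=\frac{e^{\eta t}H(t)-1}{e^s-1}.$$
By (6), for all but finitely many $t$,
$$\Pr[W>t]=\frac{\Pr_p[a>t]\,e^{-\eta t}}{H(t)}=-\frac{H'(t)}{\eta H(t)}.$$
Integrating over $[0,M]$ gives $\mathbb EW=-\eta^{-1}\ln\mathbb E_pe^{-\eta a}$. ∎

**The sampling mechanism.** Draw $N$ and publish independent samples $o_1,\dots,o_N$ from $p_\theta$. Implement $o_1$, and charge player $i$ the amount $P(\theta_i;o_1,\dots,o_N)$.

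By Lemma 6, the expected payments are $\bar P_i$. In particular, $0\le\bar P_i\le M$. A list $y$ of length $k$ has $\rho(y)\le e^{2sk}$. Subadditivity of total variation over products gives
$$\sum_{y\in O^k}|q'(y)-q(y)|\le2kw_kD,\qquad\text{and hence}\qquad\mathrm{TV}(q,q')\le e^sD. \tag{7}$$

**Proof of Theorem 2(a).** Use the sampling mechanism with $s=1/(8\nu+4)$. Then
$$8\nu s=1-4s\le(1-s)(1-3s)\le(1-s)e^{-3s}.$$
By (6), (7) and $\eta\le s$,
$$\Gamma\le\sum_k(2\nu sk)(2kw_kD)\le4\nu se^{3s}D\le\frac{1-s}2D\le\kappa(\eta)D.$$
So (5) holds. The zero report pays nothing, and (3) gives the loss bound. ∎

## 5. Proof of Theorem 1

For part (a), take $s=\varepsilon/(2K)$, so that (3) gives the claimed loss. We modify the sampling mechanism in one of two ways to make it $\varepsilon$-DP. In both, payments lie in $[0,\theta_i(o)]$, so the zero report pays nothing.

### Part (a) when $K=K_0$

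If $N>K$, replace $N$ by $1$. Every published list now has length at most $K$, so the mechanism is $\varepsilon$-DP. The expected length only decreases, so $\mathrm{TV}(q,q')\le e^sD$ still holds.

Since $s\le\varepsilon/6$ and $1-\varepsilon/3\le(1-\varepsilon/6)^2$, condition (2) gives
$$\Gamma\le\tfrac12(1-\varepsilon/3)e^{\varepsilon/6}D\le\Big(\frac12-\frac\varepsilon{12}\Big)D. \tag{8}$$

The expected payments under reports $a$ and $b$ now fall short of their targets by
$$R=\sum_{k>K}w_k\,\mathbb E_{p^{\otimes k}}P(a;\cdot)\qquad\text{and}\qquad R'=\sum_{k>K}w_k\,\mathbb E_{p'^{\otimes k}}P(b;\cdot).$$
We bound $|R-R'|$ by a small multiple of $D$. For any list of length $k$,
$$|P(a;\cdot)-P(b;\cdot)|\le\frac1\eta\max_j|\ell(o_1)-\ell(o_j)|\le\frac1\eta\sum_{j=1}^k|\ell(o_j)|.$$
Pointwise, $p|\ell|\le p\,|p'-p|/\min(p,p')\le e^{2s}|p'-p|$. So $\mathbb E_p|\ell|\le2e^{2s}D$.

Changing the sampling law from $p$ to $p'$ changes the mean of $P(b;\cdot)$ by at most $MkD$. Therefore
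$$\big|\mathbb E_{p^{\otimes k}}P(a;\cdot)-\mathbb E_{p'^{\otimes k}}P(b;\cdot)\big|\le\frac{kM}s(2e^{2s}+s)D\le\frac{3kM}sD,$$
where we used $s\le1/6$. Moreover,
$$\sum_{k>K}kw_k=(1-e^{-s})^K(K+e^s)\le\tfrac32Ks^K.$$
Using $Ks=\varepsilon/2$ and $s^{K-2}\le1/(36M)$, we get
$$|R-R'|\le\tfrac92KMs^{K-1}D=\tfrac94\varepsilon Ms^{K-2}D\le\frac\varepsilon{16}D.$$

By Lemma 5 and $\eta\le\varepsilon/6$, lying therefore costs at least
$$\Big(\frac12-\frac\varepsilon{72}-\frac\varepsilon{16}\Big)D\ge\Big(\frac12-\frac\varepsilon{12}\Big)D.$$
Together with (8), this proves $F$-truthfulness.

### Part (a) when $K=m$

Draw $N$, the samples $o_j$ and the variables $g_j$, without publishing them. Set
$$G(o)=\min\big(\{M\}\cup\{g_j:j\le N,\ o_j=o\}\big).$$
Draw $U$ uniformly from $[0,1)$. Publish the outcome $o_1$ and the vector $\hat G(o)=\lfloor G(o)+U\rfloor$. For report $a$, charge
$$a(o_1)-\min_o\big(a(o)+\hat G(o)\big).$$

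*Payments.* The charge lies in $[0,a(o_1)]$, because $\hat G\ge0$ and $\hat G(o_1)=0$. Since $a$ is integer-valued, the minimum equals $\lfloor W+U\rfloor$, with $W$ as in Lemma 6. Its mean over $U$ is $W$. So the expected payments are exactly $\bar P_i$.

*Privacy.* Fix $o^*$. Take $t_{o^*}=0$ and $t_o\in[0,M)$ for $o\ne o^*$. By (6),
$$\Pr\big[o_1=o^*,\ G(o)>t_o\text{ for all }o\ne o^*\big]=\frac{p(o^*)}{\sum_op(o)e^{\eta t_o}}.$$
Fix a set $S\ni o^*$. Let $t_o\uparrow M$ for $o\notin S$, and differentiate in the coordinates of $S\setminus\{o^*\}$. This shows that, on the event $\{o_1=o^*,\ \{o:G(o)<M\}=S\}$, those coordinates of $G$ have density
$$(|S|-1)!\;\eta^{|S|-1}\prod_{o\in S}\frac{p(o)e^{\eta t_o}}{\sum_{o'}p(o')e^{\eta t_{o'}}}.$$
When $|S|=1$, this expression is the probability of the event.

Each fraction is an exponential-mechanism probability for the score $V_\theta+t$. One report changes it by a factor of at most $e^{2s}$. Hence $(o_1,G)$ is $2ms$-DP, and $2ms=\varepsilon$. Rounding preserves this.

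*Truthfulness.* The output is obtained from $(o_1,\dots,o_N)$ using randomness independent of the reports. So (7) gives $\mathrm{TV}(q,q')\le e^sD$. Since $\eta\le s\le\varepsilon/4$ and $1-\varepsilon/3\le(1-\varepsilon/4)(1-\varepsilon/12)$,
$$\Gamma\le\tfrac12(1-\varepsilon/3)e^{\varepsilon/4}D\le\Big(\frac12-\frac\varepsilon{24}\Big)D\le\kappa(\eta)D.$$
So (5) holds.

*Remark.* This construction, with $s=\varepsilon/(2m)$, is $\varepsilon$-DP for every $\varepsilon>0$. Since $\kappa(\eta)\ge1/(2+\eta)\ge e^{-s/2}/2$, it is $F$-truthful whenever $4e^{3\varepsilon/(4m)}F(e^\varepsilon)\le1$. This is weaker than (1), so the condition of [1] is improved for $\varepsilon>1$ as well.

### Part (b)

Put $s=\varepsilon/(2+2\gamma)$ and $\lambda=\gamma\varepsilon/4$. Publish $o\sim p_\theta$. Independently, publish a uniform index $J\in\{1,\dots,n\}$ and a sign $\sigma\in\{\pm1\}$ with
$$\mathbb E[\sigma\mid J]=\lambda\bar P_J(\theta)/M.$$
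Player $J$ pays $\sigma nM/\lambda$, unless her report is zero. All other payments are zero. The expected payments are $\bar P_j$, and (3) gives the loss bound.

*Privacy.* One report changes $\Pr[\sigma\mid J]$ by a factor of at most $1/(1-\lambda)\le e^{\gamma\varepsilon/3}$. Since $2s+\gamma\varepsilon/3\le\varepsilon$, the mechanism is $\varepsilon$-DP.

*Truthfulness.* Let $\bar P_j$ and $\bar P_j'$ be the target payments when player $i$ reports $a$ and $b$. For $j\ne i$, Lemma 6 and (7) give $|\bar P'_j-\bar P_j|\le Me^sD\le2MD$. For $j=i$, nonnegativity of (4) in both directions gives
$$\langle a,p'-p\rangle\le\bar P'_i-\bar P_i\le\langle b,p'-p\rangle,$$
so $|\bar P'_i-\bar P_i|\le MD$. Hence
$$\mathrm{TV}(q,q')\le D+\frac{\lambda}{2M}\cdot2MD\le(1+\varepsilon/4)D.$$
Since $\eta\le\varepsilon/2$,
$$\Gamma\le\tfrac12(1-\varepsilon/3)(1+\varepsilon/4)D\le\Big(\frac12-\frac\varepsilon{24}\Big)D\le\kappa(\eta)D.$$
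So (5) holds. ∎

## 6. Lower bounds for all truthful mechanisms

The next lemma shows that truthfulness alone limits each player's influence. We use the convention $\infty\cdot0=0$.

**Lemma 7.** Fix an $F$-truthful mechanism, a player, the other reports and a set $S\subseteq O$. Let $p,q$ correspond to the report $M\mathbf1_{O\setminus S}$, and $p',q'$ to the report $M\mathbf1_S$. Then
$$\delta:=p'(S)-p(S)\ge2\sum_yF(\rho(y))\,|q'(y)-q(y)|. \tag{9}$$

*Proof.* Join the two reports by a path $a_0,\dots,a_{2M}$ that subtracts $\mathbf1_{O\setminus S}$ for $M$ steps and then adds $\mathbf1_S$ for $M$ steps. Each increment equals $\mathbf1_S$ up to an additive constant. Let $p_t,q_t$ correspond to report $a_t$.

Take any bounded function $w$ with $0\le w\le F(\rho)$. Give type $a_t$ the privacy utility $w\cdot\mathrm{sgn}(q_{t+1}-q_t)$, and give type $a_{t+1}$ its negative. Neither type gains by reporting the other. Adding these two constraints cancels the payments and gives
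$$p_{t+1}(S)-p_t(S)=\langle a_{t+1}-a_t,\,p_{t+1}-p_t\rangle\ge2\sum_yw(y)\,|q_{t+1}(y)-q_t(y)|.$$
Sum over $t$, apply the triangle inequality, and let $w\uparrow F(\rho)$. ∎

**Proof of Theorem 3(a).** Outputs with $\rho\le e^\varepsilon$ satisfy $|q'-q|\le\tanh(\varepsilon/2)(q+q')$. They contribute at most $\varepsilon$ to $\|q'-q\|_1$. By (9), the other outputs contribute at most $\delta/(2c)$. Thus $2\delta\le\varepsilon+\delta/(2c)$, that is,
$$0\le\delta\le\varepsilon/(2\alpha).$$

Let $k=\lfloor\log_2m\rfloor$ and fix a surjection $\tau:O\to\{0,1\}^k$. Divide $n'=\min\{n,k\lfloor\alpha/\varepsilon\rfloor\}$ players into $k$ groups, each of size at most $\lfloor\alpha/\varepsilon\rfloor$. Give the remaining players type zero. For $z\in\{0,1\}^k$, give each member of group $j$ the type $M\mathbf1\{\tau_j(o)=z_j\}$. Some outcome gives all $n'$ players value $M$.

Flipping $z_j$ changes at most $\alpha/\varepsilon$ reports, so it changes $\Pr[\tau_j(o)=1]$ by at most $1/2$. For uniform $z$, it follows that $\Pr[\tau_j(o)\ne z_j]\ge1/4$. The average loss is therefore at least $Mn'/4$. ∎

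**Proof of Theorem 3(b).** With real valuations, repeat the proof of Lemma 7 with steps of size $1/k$. This multiplies the right side of (9) by $k$. If $q'(y)\ne q(y)$, then $F(\rho(y))>0$. So letting $k\to\infty$ forces $q'=q$.

Take $\emptyset\ne S\ne O$. The profile in which everyone has type $M\mathbf1_S$ then has the same outcome law as the profile in which everyone has type $M\mathbf1_{O\setminus S}$. Their losses sum to $Mn$. ∎

The next lemma is a packing argument in the style of [9].

**Lemma 8.** Let $0<\varepsilon\le1$ and $n\ge m\ln m/\varepsilon$. Suppose that switching one report from $M\mathbf1_{O\setminus\{o\}}$ to $M\mathbf1_{\{o\}}$ always multiplies the probability of $o$ by at most $e^\varepsilon$. Then the loss is at least $(2-o(1))M\ln m/\varepsilon$ as $m\to\infty$. In particular, this holds for every $\varepsilon$-DP mechanism.

*Proof.* Let $m\ge3$ and $k=\lfloor(\ln m-\ln\ln m)/\varepsilon\rfloor$. For each $o$, take $k$ players of type $M\mathbf1_{O\setminus\{o\}}$. Give the others type zero. All outcomes have equal welfare, and some outcome $o$ has probability at most $1/m$.

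Switch the $k$ players associated with this $o$ to $M\mathbf1_{\{o\}}$. Now $o$ leads every other outcome by $2kM$, but has probability at most $e^{k\varepsilon}/m\le1/\ln m$. The loss is at least $2kM(1-1/\ln m)$. ∎

**Proof of Theorem 2(b).** The first bound is Theorem 3(a) with $\varepsilon=1/(2\nu)$ and $c=\alpha=1/2$.

For the second, apply (9) with $S=\{o\}$. The right side is finite, so $q$ and $q'$ have the same support. Keep only the outputs with outcome $o$, and use $\ln\rho\ge|\ln(q'/q)|$. The log-sum inequality, applied in both directions, gives
$$\delta\ge2\nu\sum_{y=(o,\pi)}\big(q'(y)-q(y)\big)\ln\frac{q'(y)}{q(y)}\ge2\nu\,\delta\ln\frac{p'(o)}{p(o)}.$$
Whether $\delta>0$ or $\delta=0$, we obtain $p'(o)\le e^{1/(2\nu)}p(o)$. Now apply Lemma 8 with $\varepsilon=1/(2\nu)$. ∎

## 7. Proof of Theorem 4

Partition $O$ into nonempty sets $A$ and $B$. The *side* of an output is the set containing its outcome. Put $h=\lfloor M/2\rfloor\ge M/3$.

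We use four types, indexed by $v\in X=\{-2,-1,1,2\}$. Type $v$ is $hv\mathbf1_A$ if $v>0$, and $h|v|\mathbf1_B$ if $v<0$. Its value for $A$ minus its value for $B$ is $hv$. For $x\in X^n$, write $f(x)=p_x(A)$.

### Step 1: the structure forced by universal truthfulness

Fix $i$ and $x_{-i}$. For report $v$, let $y_v=y_v(r)$ be the output, $q_v$ its law, and $f_v$ the probability of side $A$. Universal truthfulness with $u=0$ gives three facts, for every $r$ and all $v<v'$.

1. Reports that lead to the same side pay the same amount.
2. If $y_v$ is on side $A$, then so is $y_{v'}$.
3. On the event $E$ that $y_v$ is on side $B$ and $y_{v'}$ is on side $A$,
$$hv\le P_i(v',y_{v'})-P_i(v,y_v)\le hv'.$$

By fact 2, $\Pr[E]=f_{v'}-f_v$.

Call $y$ *sensitive* if $q_v(y)$ is not constant in $v\in X$. Then $F(\rho(y))>0$. For fixed $r$, if one report produces a sensitive $y$, then every report leading to the same side also produces $y$. Otherwise, by fact 1, a small privacy cost placed on $y$ alone would make a deviation profitable.

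Define $\Pi_i(y)=P_i(2,y)$ for $y$ on side $A$, and $\Pi_i(y)=P_i(-2,y)$ for $y$ on side $B$. This does not depend on $x_{-i}$. By facts 1 and 2 and the previous paragraph, player $i$ pays $\Pi_i(y)$ whenever the output is a sensitive $y$. Moreover, for sensitive $y$,
$$q_{v'}(y)-q_v(y)=\begin{cases}\ \ \Pr[E,\ y_{v'}=y]&\text{if $y$ is on side }A,\\-\Pr[E,\ y_v=y]&\text{if $y$ is on side }B.\end{cases} \tag{10}$$
For all other $y$, the difference is zero.

The differences on side $A$ sum to $\Pr[E]$, and those on side $B$ sum to $-\Pr[E]$. So, almost surely on $E$, both $y_v$ and $y_{v'}$ are sensitive. Integrating fact 3 over $E$ now gives
$$hv(f_{v'}-f_v)\le\sum_y\Pi_i(y)\big(q_{v'}(y)-q_v(y)\big)\le hv'(f_{v'}-f_v). \tag{11}$$

Equation (10) also shows that $q_x(y)$ is coordinatewise nondecreasing in $x$ for $y$ on side $A$, and nonincreasing for $y$ on side $B$.

### Step 2: output probabilities approximate the optimal rule

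Let $x$ be uniform on $X^n$. Put $T=\sum_ix_i$ and $\phi=(1+\mathrm{sgn}\,T)/2$. Define $\mathrm{err}(x)=|f(x)-\phi(x)|$ if $T\ne0$, and $\mathrm{err}(x)=1$ if $T=0$. Let $\beta=\mathbb E\,\mathrm{err}$.

- For $y$ on side $A$, put $\mu_y=q_{(2,\dots,2)}(y)$ and $e_y(x)=q_x(y)-\mu_y\phi(x)$.
- For $y$ on side $B$, put $\mu_y=q_{(-2,\dots,-2)}(y)$ and $e_y(x)=q_x(y)-\mu_y(1-\phi(x))$.

By monotonicity, $0\le q_x(y)\le\mu_y$, so $|e_y|\le\mu_y$. The numbers $\mu_y$ sum to at most $1$ on each side.

We claim that $\sum_y|e_y(x)|\le2\,\mathrm{err}(x)$. If $T>0$, side $A$ contributes $\sum_y(\mu_y-q_x(y))\le1-f(x)$, and side $B$ contributes exactly $1-f(x)$. The case $T<0$ is symmetric. The case $T=0$ follows from $\sum_y\mu_y\le2$.

Cauchy–Schwarz now gives
$$\sum_y\|e_y\|_2\le\sum_y\sqrt{\mu_y\,\mathbb E|e_y|}\le2\sqrt\beta. \tag{12}$$

### Step 3: the error is bounded below

On $(-2,-1,1,2)$, let $\chi$ take the values $(1,-1,-1,1)$ and let $\xi$ take the values $(-1,1,-1,1)$.

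Take the lower bound in (11) for the pair $(1,2)$ and subtract the upper bound for the pair $(-2,-1)$. Averaging over $x_{-i}$ gives
$$h\,\mathbb E[f\,\xi(x_i)]\le\sum_y\Pi_i(y)\,\mathbb E[q_x(y)\chi(x_i)]=\sum_y\Pi_i(y)\,\mathbb E[e_y\,\chi(x_i)].$$
The equality holds because $\chi$ is even with mean zero, while $\phi-1/2$ is odd.

The functions $\chi(x_i)$ are orthonormal. By Bessel's inequality and Cauchy–Schwarz,
$$\sum_i\big|\mathbb E[e_y\chi(x_i)]\big|\le\sqrt n\,\|e_y\|_2.$$
Put $Y=n^{-1/2}\sum_i\xi(x_i)$. Summing over $i$ and using (12), we obtain
$$\mathbb E[fY]\le\frac{2CM}{h}\sqrt\beta\le6C\sqrt\beta.$$
Since $\|Y\|_2=1$ and $\|f-\phi\|_2\le\sqrt\beta$,
$$\mathbb E[\phi Y]\le(6C+1)\sqrt\beta.$$

We have $\mathbb Ex_i^2=5/2$ and $\mathbb E[x_i\xi(x_i)]=1/2$. So $(T/\sqrt{5n/2},\,Y)$ converges in law to a standard Gaussian pair with correlation $1/\sqrt{10}$. The variables $\phi Y$ are bounded in $L^2$, so
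$$\mathbb E[\phi Y]\to1/\sqrt{20\pi}>1/10.$$
Thus $\beta\ge\beta_0:=(60C+10)^{-2}$ for all large $n$.

Finally, the expected welfare shortfall at $x$ is $h|T|\,\mathrm{err}(x)$. If the mechanism has loss $L$, then for every $t>0$,
$$\beta_0\le\Pr\big[|T|\le t\sqrt n\big]+\frac{L}{ht\sqrt n}.$$
By the central limit theorem, some $t=t(C)>0$ makes the first term at most $\beta_0/2$ for all large $n$. Then $L\ge\beta_0tM\sqrt n/6$. ∎

## 8. What remains open

I do not know whether the factor $K$ in Theorem 1(a) can be replaced by an absolute constant while keeping both pure differential privacy and payments in $[0,\theta_i(o)]$. In Theorem 2, the leading constant for large $\nu$ and $m$ lies between $4$ and $8$, and I have not determined it.
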